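\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{CLA}[TEO]{Claim}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Wahl maps and chords of curves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo, Frediani and Pareschi showed that, for a curve on an abelian
surface, the second Wahl map takes values in an explicit subspace of
codimension two. We give a short elementary proof of their theorem. A
quadric containing the canonical curve is a holomorphic $2$-form on
$C\times C$, and the theorem is read off from the leading term at the
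origin of its trace under the difference map.
\end{abstract}

\maketitle
\setlength{\parskip}{.1in}

\section{Introduction}

Why does an abelian surface prevent the second Wahl map of its curves
from being surjective? The map in question,
$$\gamma^2_C:I_2(K_C)\rightarrow H^0(K_C^4),$$
is defined on the kernel $I_2(K_C)$ of $S^2H^0(K_C)\to H^0(K_C^2)$.
Two results form the background to the question:

\noindent - by Wahl's theorem (\cite{wahl}, with another proof by
Beauville and M\'erindol in \cite{bm}), a K3 surface has this effect
on the \emph{first} Wahl map
$\gamma^1_C:\wedge^2H^0(K_C)\to H^0(K_C^3)$ of its hyperplane
sections;

\noindent - by a theorem of Calabri, Ciliberto and Miranda
(\cite{ccm}), $\gamma^2_C$ is surjective for a general curve of genus
at least $18$.

Throughout, as in \cite{cfp}, $X$ is a complex abelian surface and
$C\subset X$ is a smooth irreducible curve of genus $g\ge2$. We write
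$W\subset H^0(K_C)$ for the image of $H^0(\Omega^1_X)$, and
$S^kW\cdot H^0(K_C^2)\subset H^0(K_C^{k+2})$ for the span of the
indicated products. The $k$-th gaussian map of the line bundle
$\OO_X(C)$ is denoted by $\gamma^k_X$ (see \S2). Our purpose is to
give a simple proof of the main theorem of \cite{cfp}.

\begin{theoremalpha}[Colombo--Frediani--Pareschi]\label{main}
The image of $\gamma^2_C$ lies in $S^2W\cdot H^0(K_C^2)$, which has
codimension $2$ in $H^0(K_C^4)$. When $\gamma^2_X$ is surjective, the
image is the whole of this subspace.
\end{theoremalpha}

The method has two by-products. The first is that Theorem \ref{main}
holds for every order $k\ge2$, with codimension $k$ (Corollary
\ref{higher}). By contrast, for a general curve of sufficiently high
genus the $k$-th Wahl map is surjective (Rios Ortiz, \cite{ro}). The
second concerns order one.

\begin{theoremalpha}\label{first}
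If $\gamma^1_X$ is surjective, so is $\gamma^1_C$.
\end{theoremalpha}

\noindent This is the second theorem of the introduction of
\cite{cfp}, without its additional hypothesis that
$H^0(\OO_X(C))\otimes H^0(K_C)\to H^0(K_C^2)$ be onto.

The only earlier proof of Theorem \ref{main} known to us is that of
\cite{cfp} (see \cite{fr} for a survey of the subject). Following
\cite{bm}, it computes the pull-back of an extension class, by means
of Lazarsfeld bundles, sheaves of principal parts and the degeneration
of the Hodge--Fr\"olicher spectral sequence. We use instead the
difference map
$$\delta:C\times C\rightarrow X,\qquad (p,q)\mapsto p-q.$$
An element $Q\in I_2(K_C)$ is a holomorphic $2$-form on $C\times C$,
so its trace under $\delta$ is a constant $2$-form on $X$. Near the
origin the trace is a sum over short chords of $C$. This sum tends to
zero, hence is zero, and its leading coefficient is a sum of residues
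of $\gamma^2_C(Q)$. The relations so obtained are exactly the
equations of $S^2W\cdot H^0(K_C^2)$. Hyperelliptic curves need no
separate treatment.

The tools are classical. The holomorphy of traces, proved by square
integrability, is a form of Abel's theorem (see Griffiths,
\cite{gr}), and our residue relation is analogous to the Reiss
relation for plane curves (\cite{gh}, Ch.~5). The difference map with
values in the Jacobian is familiar from the study of second order
theta functions (Welters, \cite{we}). The restriction argument of
Lemma \ref{restriction}, which gives the last sentence of Theorem
\ref{main}, is the one used in \cite{cfp}.

\section{Preliminaries on gaussian maps and residues}

\subsection{Gaussian maps}
Let $M$ be a line bundle on a smooth projective variety $Y$, and let
$I$ be the ideal of the diagonal in $Y\times Y$. The $k$-th gaussian
map
$$H^0(Y\times Y,I^k\otimes M\boxtimes M)\rightarrow
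H^0(Y,S^k\Omega^1_Y\otimes M^2)$$
sends a section to its leading term along the diagonal. Exchanging the
factors acts on $I^k/I^{k+1}=S^k\Omega^1_Y$ by $(-1)^k$. So the image
does not change if one keeps only symmetric tensors for $k$ even, or
skew-symmetric ones for $k$ odd. For $k=1,2$ this gives the customary
domains $\wedge^2H^0(M)$ and $I_2(M)$.

The map $\gamma^k_C$ is the case $(Y,M)=(C,K_C)$. Its domain consists
of the holomorphic $2$-forms $Q$ on $C\times C$ vanishing to order at
least $k$ on the diagonal. In a local coordinate $t$ on $C$,
\begin{equation}\label{local}
Q=(t_1-t_2)^k\,h(t_1,t_2)\,dt_1\wedge dt_2,\qquad
\gamma^k_C(Q)=h(t,t)\,dt^{k+2}.
\end{equation}
The map $\gamma^k_X$ is the case $(Y,M)=(X,L)$, where $L=\OO_X(C)$. By
adjunction $L_{|C}\cong K_C$. As $C\cdot C=2g-2>0$, the bundle $L$ is
ample, and therefore $H^1(L)=0$.

\begin{LEM}\label{restriction}
If $\gamma^k_X$ is surjective, then
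$\im\gamma^k_C\supseteq S^kW\cdot H^0(K_C^2)$.
\end{LEM}

\begin{proof}
Taking leading terms commutes with restriction from $X\times X$ to
$C\times C$. Hence $\im\gamma^k_C$ contains the image of
$$H^0(S^k\Omega^1_X\otimes L^2)=S^kH^0(\Omega^1_X)\otimes H^0(L^2)
\rightarrow H^0(K_C^{k+2}).$$
Finally, $H^0(L^2)\to H^0(K_C^2)$ is onto because $H^1(L)=0$.
\end{proof}

\subsection{Residues}
The space $W$ has no base points, since $\Omega^1_X$ is trivial and
surjects onto $K_C$. As $K_C$ is not trivial, $\dim W=2$. By Bertini's
theorem a general element of $W$ has simple zeros. Let $\alpha,\beta$
be any basis of $W$ made of forms with simple zeros; they have no zero
in common. For $k\ge1$ and $\sigma\in H^0(K_C^{k+2})$ put
$$r_{\alpha,\beta}(\sigma)=
\sum_{\beta(p)=0}\Res_p\frac{\sigma}{\alpha^k\beta}.$$

\begin{LEM}\label{residues}
\emph{(a)} $r_{\alpha,\beta}(\sigma)=0$ if and only if
$\sigma-a\alpha^k$ is divisible by $\beta$ for some $a\in H^0(K_C^2)$.

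\noindent\emph{(b)} For $k=2$, the functionals $r_{\alpha,\beta}$ and
$r_{\beta,\alpha}$ are linearly independent, and their common kernel
is $S^2W\cdot H^0(K_C^2)$.
\end{LEM}

\begin{proof}
(a) The divisibility means that $\sigma/(\alpha^k\beta)$ and $a/\beta$
have the same residue at each zero of $\beta$. As $a$ varies,
$a/\beta$ runs through all $1$-forms with at most simple poles at
these points and no other poles. The residues of such a form can be
prescribed freely, subject only to their sum being zero.

(b) By (a), both functionals vanish on
$a\alpha^2+b\alpha\beta+c\beta^2$ for $a,b,c\in H^0(K_C^2)$.
Conversely, if both vanish on $\sigma$, then (a) gives $a$ and $c$
such that $\sigma-a\alpha^2-c\beta^2$ is divisible by $\beta$ and by
$\alpha$, so it has the form $b\alpha\beta$. The functionals are
independent because a section of $K_C^4$ can take arbitrary values at
the zeros of $\alpha\beta$, as $H^1(K_C^2)=0$.
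\end{proof}

\section{The first Wahl map and the Wronskian}

This section proves Theorem \ref{first} and is not needed for Theorem
\ref{main}. By Lemma \ref{residues}(a), the kernel of
$r_{\alpha,\beta}$ on $H^0(K_C^3)$ is $W\cdot H^0(K_C^2)$. By Lemma
\ref{restriction} this kernel lies in $\im\gamma^1_C$. It therefore
suffices to find one element of the image on which $r_{\alpha,\beta}$
is not zero. Formula (\ref{local}) gives the Wronskian
$$\gamma^1_C(\beta\otimes\alpha-\alpha\otimes\beta)
=\alpha\beta\;d\log(\beta/\alpha),$$
on which $r_{\alpha,\beta}$ takes the value $2g-2$, the number of
zeros of $\beta$.\qed

\section{The second Wahl map and the difference map}

Theorem \ref{main} rests on the following relation. We state it for
all $k\ge2$, since the proof does not depend on $k$.

\begin{CLA}\label{claim}
If $k\ge2$, then $r_{\alpha,\beta}\circ\gamma^k_C=0$.
\end{CLA}

Indeed, take $k=2$ and apply the Claim to the bases $(\alpha,\beta)$
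and $(\beta,\alpha)$. Lemma \ref{residues}(b) then gives the first
assertion of Theorem \ref{main}, and Lemma \ref{restriction} gives the
second.

\begin{proof}[Proof of the Claim]
Write $X=\CC^2/\Lambda$, with linear coordinates $x,y$ such that
$\alpha=dx_{|C}$ and $\beta=dy_{|C}$, and put $\omega=dx\wedge dy$.
The regular values of the proper map $\delta(p,q)=p-q$ form a dense
Zariski open set $U\subset X$, over which $\delta$ is an unramified
covering of some finite degree $n$. For $Q$ in the domain of
$\gamma^k_C$, consider the holomorphic function
$$T(z)=\sum_{p-q=z}\frac{Q}{\delta^*\omega}(p,q),\qquad z\in U.$$

\emph{Step 1: $T$ is constant.} By the Cauchy--Schwarz inequality and
a change of variables,
$$\int_U|T|^2\,\omega\wedge\overline\omega\ \le\
n\int_{C\times C}Q\wedge\overline Q\ <\ \infty.$$
Thus $T$ extends holomorphically to $X$. (Near a smooth point of a
curve $w=0$ in $X\setminus U$, the Laurent series of $T$ in $w$ has no
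polar part, because $|w|^{-2}$ is not integrable. Hartogs' theorem
removes the finitely many remaining points.) Since $X$ is compact, $T$
is constant.

\emph{Step 2: the fibre of $\delta$ over $(\eps,0)$, for small
$\eps\ne0$.} Let $p_1,\dots,p_{2g-2}$ be the zeros of $\beta$, that
is, the points of $C$ with horizontal tangent. As $\eps\to0$, any
limit of pairs $(p,q)$ with $p-q=(\eps,0)$ is one of the points
$(p_i,p_i)$, because a limit of shrinking horizontal chords is a
horizontal tangent. By compactness of $C\times C$, it is enough to
look near these points.

Near $p_i$, parametrize $C$ by $t\mapsto p_i+(t,\varphi_i(t))$ with
$\varphi_i(0)=0$. Then $\alpha=dt$ and $\beta=\varphi_i'(t)\,dt$, so
$\varphi_i'(0)=0$ and $\varphi_i''(0)\ne0$. The fibre has equations
$$t_1=t_2+\eps,\qquad
\frac{\varphi_i(t_2+\eps)-\varphi_i(t_2)}{\eps}=0.$$
The quotient is holomorphic in $(t_2,\eps)$ and equals
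$\varphi_i'(t_2)$ at $\eps=0$. By the implicit function theorem, the
fibre has exactly one point near $(p_i,p_i)$, and this point tends to
$(p_i,p_i)$ as $\eps\to0$.

\emph{Step 3: the leading term of $T$.} Let $h_i$ be the function in
(\ref{local}) for the coordinate $t$ at $p_i$. At the point just
found,
\begin{align*}
\delta^*\omega&=\big(\varphi_i'(t_1)-\varphi_i'(t_2)\big)\,
dt_1\wedge dt_2=\eps\,\big(\varphi_i''(0)+o(1)\big)\,dt_1\wedge dt_2,\\
Q&=\eps^k\big(h_i(0,0)+o(1)\big)\,dt_1\wedge dt_2.
\end{align*}
In particular $(\eps,0)\in U$. Moreover
$$\frac{h_i(0,0)}{\varphi_i''(0)}
=\Res_{t=0}\frac{h_i(t,t)\,dt}{\varphi_i'(t)}
=\Res_{p_i}\frac{\gamma^k_C(Q)}{\alpha^k\beta}.$$
Summing over $i$, we get
$$T(\eps,0)=\eps^{k-1}\Big(r_{\alpha,\beta}\big(\gamma^k_C(Q)\big)
+o(1)\Big).$$
Since $k\ge2$, the right-hand side tends to $0$, so the constant $T$
is $0$. Dividing by $\eps^{k-1}$ and letting $\eps\to0$ gives
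$r_{\alpha,\beta}(\gamma^k_C(Q))=0$. This proves the Claim, and with
it Theorem \ref{main}.
\end{proof}

We close with the statement for higher orders.

\begin{COR}\label{higher}
For every $k\ge2$, the image of $\gamma^k_C$ lies in
$S^kW\cdot H^0(K_C^2)$, which has codimension $k$ in
$H^0(K_C^{k+2})$. When $\gamma^k_X$ is surjective, the image is the
whole of this subspace.
\end{COR}

\begin{proof}
Choose pairwise non-proportional forms
$\alpha,\beta_1,\dots,\beta_k\in W$ with simple zeros. By the Claim
and Lemma \ref{restriction}, it suffices to show that the $k$
functionals $r_{\alpha,\beta_j}$ are independent, with common kernel
$S^kW\cdot H^0(K_C^2)$.

They are independent because, as $H^1(K_C^2)=0$, a section of
$K_C^{k+2}$ can take arbitrary values at the zeros of
$\beta_1\cdots\beta_k$. They vanish on $S^kW\cdot H^0(K_C^2)$ by Lemma
\ref{residues}(a). Conversely, suppose that they all vanish on
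$\sigma$, and choose $a_j\in H^0(K_C^2)$ with $\sigma-a_j\alpha^k$
divisible by $\beta_j$. Let $P_j\in S^kW$ be the scalar multiple of
$\alpha\prod_{i\ne j}\beta_i$ which is congruent to $\alpha^k$ modulo
$\beta_j$. Then $\sigma-\sum_ja_jP_j$ is divisible by every $\beta_j$,
so it equals $b\,\beta_1\cdots\beta_k$ for some $b\in H^0(K_C^2)$.
\end{proof}

\end{document}
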